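# Frugal Path Auctions Beyond the Spectral Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider truthful auctions for buying $k$ edge-disjoint paths in a network with $n$ edges, and compare their payments with the buyer-optimal Nash benchmark of Karlin, Kempe and Tamir. Chen, Elkind, Gravin and Petrov associated an eigenvalue $\alpha$ with each network. They placed the best frugality ratio between $\alpha/k$ and $(k+1)\alpha/k$, and asked whether a better mechanism exists.

We improve both ends of this estimate. First, we give a truthful mechanism whose frugality ratio is within a factor $O(\alpha^{2/3}\log^2 n)$ of $\alpha/k$. On networks that admit a constant frugality ratio, this reduces the guarantee from $O(k)$ to $O(k^{2/3}\log^2 n)$. Second, we show that $\alpha/k$ cannot always be attained, even up to a constant: on some networks every truthful mechanism, deterministic or randomized, exceeds it by a factor $\Omega(k^{1/3})$. If the benchmark is taken in the best subnetwork, the lower bound rises to $\Omega(k)$, which is tight.

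## 1 Introduction

Suppose that a buyer needs $k$ edge-disjoint routes between two points of a network. Every edge belongs to a different agent, who alone knows what it costs to operate. The buyer collects bids, chooses the edges, and decides what to pay for them. She would like the auction to be *truthful*, so that no agent gains by misreporting his cost. She would also like it to be *frugal*, so that she pays little more than the competitive price.

Karlin, Kempe and Tamir [7] model the competitive price by a benchmark $\nu$ that describes the cheapest equilibrium of a first-price auction. The worst-case ratio between a mechanism's payment and $\nu$ is its *frugality ratio*. The best known bounds for $k$ paths are due to Chen, Elkind, Gravin and Petrov [2]. Their Pruning-Lifting mechanism keeps the cheapest $k+1$ disjoint paths, rescales the surviving bids by an eigenvector, and discards one path. Its frugality ratio is at most $(k+1)\alpha/k$, where $\alpha$ is the largest eigenvalue that can arise in this process. They also show that no measurable truthful mechanism has a ratio below $\alpha/k$.

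For the more generous buyer-pessimal benchmark of [4], the optimal ratio is exactly $\alpha/k$ [2]. It is therefore natural to hope that a different pruning rule attains $\alpha/k$ for $\nu$ as well, a possibility raised in [2]. We show that a different rule can save a polynomial factor, but that no mechanism attains $O(\alpha/k)$ on all networks.

### 1.1 Our Results

**A More Frugal Mechanism.** Our *Convex-Pruning Mechanism* keeps the $k+1$ paths that minimize the sum of the bids raised to the power $3/2$, and chooses the losing path greedily. Its frugality ratio is
$$O(\alpha^{2/3}\log^2 n)\cdot\frac{\alpha}{k}$$
on every directed network (Theorem 4.1). This improves the bound of [2] whenever $\alpha=o(k^{3/2}/\log^3 n)$. Since $\alpha\ge k$ always holds, these are the networks with the smallest eigenvalues. We also exhibit networks on which Pruning-Lifting has ratio $\Omega(k)$, while the new mechanism has ratio $O(k^{2/3}\log^2 k)$.

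The analysis uses the fact that $\alpha$ bounds the eigenvalue of *every* flow in the network. This includes flows assembled from pieces of the selected flow and of an equilibrium flow. An uncrossing argument then shows that these two flows must visit most of their common edges in roughly the same order.

**Lower Bounds.** For every order of magnitude of $\alpha\ge k$, we construct acyclic networks on which every truthful mechanism has frugality ratio
$$\Omega\big(\min\{k^{1/3},\alpha^{1/4}\}\big)\cdot\frac{\alpha}{k}$$
(Theorem 5.3). For example, among networks of size polynomial in $k$ with $\alpha=\Theta(k)$, the worst case of the optimal ratio was known only to lie between $\Omega(1)$ and $O(k)$. We place it between $\Omega(k^{1/4})$ and $O(k^{2/3}\log^2 k)$.

Both the upper bound of [2] and ours hold against a smaller benchmark $k\delta$, which is the least value of $\nu$ over all subnetworks. For this benchmark we raise the factor in the lower bound to $\Omega(\min\{k,(k\alpha)^{1/4}\})$ (Theorem 5.4). Thus, against $k\delta$, no truthful mechanism replaces $k+1$ by $o(k)$ on all networks. We do not determine the exact worst-case factor for $\nu$ itself.

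### 1.2 Related Work

Payments in path auctions were studied by Nisan and Ronen [9], Archer and Tardos [1], and Elkind, Sahai and Steiglitz [5]. For a single path, Karlin et al. [7] introduced pruning followed by scaling, and Yan [10] showed that their mechanism is within a factor of 2 from optimal. Kempe, Salek and Moore [8] found the eigenvector method and the $k$-path mechanism independently of [2], and analyzed them for the benchmark of Elkind, Goldberg and Goldberg [4]. Hajiaghayi, Khani and Seddighin [6] later studied vertex cover and knapsack auctions under another benchmark. We know of no earlier improvement of the bounds of [2] for $\nu$.

We take the pruning framework, the eigenvector weights and the inequality $\nu\ge k\delta$ from [2]. Charging winners to adjacent losers follows [4, 2]. Our lower bounds use the pairwise comparison argument of [5, 7]. They also exploit the fact that an equilibrium price can be set by a flow that avoids some of the winning edges. This Braess-type effect was studied by Chen and Karlin [3], who also introduced the comparison with the best submarket.

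## 2 Preliminaries

Let $G=(V,E)$ be a directed graph with $n$ edges, possibly parallel, and terminals $s,t$. We write $e^-$ and $e^+$ for the tail and head of an edge $e$. A set of edges is *feasible* if it contains $k$ edge-disjoint $s$-$t$ paths. Put $q=k+1$. We assume that $G$ has $q$ such paths, so that no agent has a monopoly.

Edge $e$ has a private cost $c(e)\ge0$ and submits a bid $b(e)$. A mechanism selects a feasible set of winners, pays each winner at least his bid, and pays nothing to the losers. It is *truthful* if bidding the true cost is a dominant strategy. Our lower bounds also allow randomized mechanisms that are truthful in expectation, in which case we count expected payments.

**Theorem 2.1 (see [1]).** *Suppose that a selection rule is monotone, that is, a winner who lowers his bid still wins. Then paying each winner the supremum of his winning bids gives a truthful mechanism.*

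**Definition 2.2 (Benchmark $\nu$ [7]).** Let $S$ be a feasible set of minimum cost. Then $\nu(\mathbf c)$ is the minimum of $b(S)$ subject to:

1. $b(e)\ge c(e)$ for all $e$;
2. $b(S\setminus T)\le c(T\setminus S)$ for all feasible $T$;
3. for each $e\in S$, equality holds in condition 2 for some feasible $T$ with $e\notin T$.

The *frugality ratio* of a mechanism is the supremum over $\mathbf c$ of its total payment divided by $\nu(\mathbf c)$. Our results hold however ties in the choice of $S$ are broken.

By a *flow* we mean an acyclic union of $q$ edge-disjoint $s$-$t$ paths. An edge $e$ *precedes* $e'$ in a flow $F$ if some path of $F$ uses $e$ and later $e'$. Two distinct edges of $F$ are *adjacent* if neither precedes the other. Equivalently, deleting both leaves no feasible subset of $F$ [2, Appendix B]. This relation defines the *dependency graph* $\mathcal H(F)$.

Let $\alpha$ be the maximum, over all flows $F$, of the largest adjacency eigenvalue of $\mathcal H(F)$. Let $\delta(\mathbf c)$ be the minimum, over all flows $F$, of the cost of the most expensive $s$-$t$ path in $F$. These are the quantities $\alpha_{k+1}$ and $\delta_{k+1}$ of [2]. Restricting to acyclic unions does not change them, since deleting a cycle destroys no adjacency and creates no path.

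**Theorem 2.3 ([2]).** *We have $\nu(\mathbf c)\ge k\delta(\mathbf c)$. The Pruning-Lifting mechanism is truthful and pays at most $(k+1)\alpha\delta(\mathbf c)$. Every deterministic truthful mechanism with measurable payments has frugality ratio at least $\alpha/k$.*

If we restrict the network to a flow attaining $\delta$, the differences of longest-path distances from $s$ are bids that satisfy Definition 2.2 with value $k\delta$. Hence $k\delta$ is the least value of $\nu$ over all monopoly-free subnetworks.

The $q$ edges of a flow that leave $s$ are pairwise adjacent, so $k\le\alpha\le n$. Since the complete bipartite graph $K_{i,j}$ has eigenvalue $\sqrt{ij}$,
$$|A|\,|B|\le\alpha^2\quad\text{if, in some flow, every edge of $A$ is adjacent to every edge of $B$.}\tag{1}$$

A *cut* is a vertex set that contains $s$ but not $t$. A flow *respects* a cut $Z$ if none of its edges enters $Z$. In that case each of its paths leaves $Z$ exactly once.

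**Lemma 2.4.** *Suppose that some feasible set has cost $0$. Let $Z$ be a cut such that exactly $k$ of the edges leaving $Z$ have cost $0$, and the others have cost at least $1$. Suppose that a flow $F^*$ respects $Z$, that its edges leaving $Z$ cost at most $1$, and that its other edges cost $0$. Then $\nu(\mathbf c)\le k$.*

*Proof.* Every cheapest feasible set $S$ contains the $k$ free edges leaving $Z$. Let these edges bid $1$, and let all other edges bid their costs. Then $b(S)=k$, and $b(T)\ge k$ for every feasible $T$. This gives conditions 1 and 2. For any $e\in S$, deleting a suitable path from $F^*$ leaves a feasible set $T$ with $e\notin T$ and $b(T)=k$. This gives condition 3. ∎

## 3 Convex-Pruning Mechanism

The mechanism has four steps. All ties are broken by fixed orders that do not depend on the bids.

- **Pruning.** Choose a flow $F$ that minimizes $\sum_{e\in F}b(e)^{3/2}$.
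- **Lifting.** On each connected component of $\mathcal H(F)$, let $w$ be a positive eigenvector for the largest eigenvalue. Then
$$\sum_{v\text{ adjacent to }u}w(v)\le\alpha\,w(u)\qquad\text{for all }u\in F.\tag{2}$$
- **Winner selection.** Start with $P=\emptyset$ and scan the edges of $F$ in non-increasing order of $b(e)/w(e)$. Add an edge to $P$ if it is adjacent to no edge already in $P$. The winners are $F\setminus P$.
- **Payment.** Pay each winner the supremum of his winning bids.

The final set $P$ is a maximal chain in the precedence order, hence an $s$-$t$ path. Therefore $F\setminus P$ is feasible. As in [2], finding the winners requires only a minimum-cost flow and an eigenvector computation.

For a winner $v$, let $u(v)$ be the first edge added to $P$ that is adjacent to $v$. For $u\in P$, define
$$a(u)=\sum_{v:\,u(v)=u}\frac{w(v)}{w(u)}.$$
By (2), we have $a(u)\le\alpha$.

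**Theorem 3.1.** *The Convex-Pruning Mechanism is truthful, and its total payment is at most $\sum_{u\in P}a(u)c(u)$.*

*Proof.* Let $v$ be a winner. Changing $b(v)$ shifts the pruning objective of all flows containing $v$ by the same amount. If $v$ lowers his bid, then $F$ is unchanged, and so is the scan up to $u(v)$. Hence $v$ still wins, and Theorem 2.1 applies.

Now suppose that $v$ raises his bid above $w(v)\,b(u(v))/w(u(v))$. Either $v$ is pruned, or $F$ is unchanged and $v$ is scanned before $u(v)$. In the latter case no neighbor of $v$ is yet in $P$, so $v$ joins $P$. In both cases $v$ loses. Summing these bounds on the payments proves the claim. ∎

### 3.1 Cheapest-Flow Pruning Revisited

The following example shows that the loss of order $k$ in [2] really occurs when $\alpha=O(k)$. Take $k$ paths $s\to g_i\to g_i'\to t$ of cost $0$, and a direct edge $s\to t$ of cost $k$. Add $k+1$ edges of cost $1$, namely $s\to g_1'$, the edges $g_i\to g_{i+1}'$ for $i<k$, and $g_k\to t$. Then $\alpha\le n=4k+2$.

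The only flow that avoids the direct edge uses all $k+1$ edges of cost $1$. Applying Lemma 2.4 to this flow and $Z=\{s,g_1,\dots,g_k\}$ gives $\nu\le k$.

Pruning-Lifting keeps the free paths and the direct edge. A flow that avoids $s\to g_i$ must use every other edge leaving $s$, and so it costs at least $k+i$. Hence $s\to g_i$ survives pruning at every bid below $i$.

The dependency graph of the selected flow is complete multipartite. If its eigenvalue is $\alpha'$, the weights are $1/(\alpha'+3)$ on the free paths and $1/(\alpha'+1)$ on the direct edge. Pruning-Lifting discards the path of largest scaled cost, so $s\to g_i$ is paid at least $\min\{i,k/2\}\ge i/2$. The frugality ratio of Pruning-Lifting on this network is therefore at least $k/4$. By the next theorem, that of Convex-Pruning is $O(k^{2/3}\log^2k)$.

## 4 Multiple Paths Systems

**Theorem 4.1.** *The Convex-Pruning Mechanism pays $O(\alpha^{5/3}\log^2n)\cdot\delta(\mathbf c)$. In particular, its frugality ratio is $O(\alpha^{2/3}\log^2n)\cdot\alpha/k$.*

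Fix $\mathbf c$, and let $F$ and $P$ be chosen by the mechanism. Let $F^*$ be a flow attaining $\delta(\mathbf c)$. Put $\Gamma=F\cup F^*$ and $L=2+\log_2n$. We will charge the payment to the edges of $F^*$.

By the optimality conditions for minimum-cost flows, there is a potential $y:V\to\mathbb R$ with
$$y(e^+)-y(e^-)\ge c(e)^{3/2}\ \ (e\in F),\qquad y(e^+)-y(e^-)\le c(e)^{3/2}\ \ (e\notin F).\tag{3}$$
A *level* is a number $\lambda\in(y(s),y(t))$ that is not a value of $y$. An edge $e$ *crosses* $\lambda$ if $y(e^-)<\lambda<y(e^+)$. Since $y$ is non-decreasing along $F$, exactly $q$ edges of $F$ cross each level.

For $u\in P$, let $J_u$ be the open interval of length $c(u)^{3/2}$ that starts at $y(u^-)$. These intervals are disjoint. Let $m$ be the measure that spreads mass $a(u)/\alpha\le1$ uniformly over each nonempty $J_u$, and let $\rho$ be its density.

An *ear* is a path of edges of $F^*\setminus F$ whose endpoints are vertices of $F$ and whose internal vertices are not. To each $f\in F^*$ we assign a set of levels $I_f$:

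- If $f\notin F$, then $I_f$ consists of the levels $\lambda$ crossed by $f$ for which $f$ lies on an ear that starts below $\lambda$ and ends above $\lambda$.
- If $f\in P$, then $I_f$ consists of the levels in $J_f$.
- If $f\in F\setminus P$, then $I_f=\emptyset$.

By (3), $I_f$ has length at most $c(f)^{3/2}$. Let $N(\lambda)$ be the number of edges $f$ with $\lambda\in I_f$.

**Lemma 4.2.** *Every path in $\Gamma$ from a vertex of $F$ below a level $\lambda$ to a vertex of $F$ above $\lambda$ contains an edge of $F$ crossing $\lambda$ or an edge $f$ with $\lambda\in I_f$. Consequently, every flow in $\Gamma$ omits at most $N(\lambda)$ of the edges of $F$ crossing $\lambda$. Moreover, $N\ge1$ on the levels of each $J_u$.*

*Proof.* The vertices of $F$ split the path into ears and edges of $F$. One of these pieces starts below $\lambda$ and ends above it, which proves the first statement. Applying this to the $q$ paths of a flow proves the second. The third holds by definition if $u\in F^*$. Otherwise $F^*$ omits $u$, and it follows from the second. ∎

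For $h=1,2,4,\dots$, put
$$\Omega_h=\{\lambda: h\le N(\lambda)<2h\},\qquad \xi_h(f)=m(I_f\cap\Omega_h).$$
The next two lemmas bound the mass assigned to one edge and to one cut of $F^*$. They are proved in the Appendix.

**Lemma 4.3.** *For every $f\in F^*$ we have $m(I_f)\le5\alpha^2$.*

**Lemma 4.4.** *Let $F^*$ respect a cut $Z$. Suppose that $K\ge48hL$ edges of $F^*$ leaving $Z$ satisfy $\xi_h(f)\ge\xi>0$. Then $K^3\xi=O(hL^2\alpha^2)$.*

*Proof of Theorem 4.1.* We have
$$\int_{J_u}\rho^{1/3}=\Big(\frac{a(u)}\alpha\Big)^{1/3}c(u)\ge\frac{a(u)}{\alpha}\,c(u).$$
By Theorem 3.1, Lemma 4.2 and Hölder's inequality, the payment is therefore at most
$$\alpha\int\rho^{1/3}=\alpha\sum_{f\in F^*}\int_{I_f}\frac{\rho^{1/3}}{N}\le\alpha\sum_{f\in F^*}c(f)\,g(f),\qquad\text{where } g(f)=\sum_h\frac{\xi_h(f)^{1/3}}{h}.$$

Let $Z$ be a cut respected by $F^*$. For a fixed $h$, sort the $q$ edges of $F^*$ leaving $Z$ in non-increasing order of $\xi_h$. For the $K$-th edge, use Lemma 4.3 if $K<48hL$ and Lemma 4.4 otherwise. This gives
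$$\sum_{f\in F^*\text{ leaving }Z}\xi_h(f)^{1/3}=O\Big(hL\alpha^{2/3}+(hL^2\alpha^2)^{1/3}\sum_{K\le q}\frac1K\Big).$$
At most $L$ of the sets $\Omega_h$ are nonempty, and $\sum_h h^{-2/3}=O(1)$. Hence the sum of $g(f)$ over the edges of $F^*$ leaving $Z$ is $O(L^2\alpha^{2/3})$.

Finally, for a vertex $z$ of $F^*$, let $\pi(z)$ be the cost of the most expensive $s$-$z$ path in $F^*$. Then $\pi(t)=\delta(\mathbf c)$, and $c(f)\le\pi(f^+)-\pi(f^-)$ for $f\in F^*$. For $0<\theta<\delta(\mathbf c)$, the flow $F^*$ respects the cut $Z_\theta=\{z:\pi(z)<\theta\}$. Thus
$$\sum_{f\in F^*}c(f)g(f)\le\int_0^{\delta(\mathbf c)}\sum_{f\in F^*\text{ leaving }Z_\theta}g(f)\,d\theta=O(L^2\alpha^{2/3})\,\delta(\mathbf c).$$
This proves the payment bound. The bound on the frugality ratio follows from $\nu\ge k\delta$. ∎

## 5 Lower Bounds

Call two edges *rivals* if they both leave a cut that has exactly $q$ outgoing edges in $G$. Every feasible set contains at least one of two rivals. Every flow contains both, and they are adjacent in it.

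**Lemma 5.1.** *Let $U_1,\dots,U_r$ be disjoint nonempty sets of edges, each carrying a $d$-regular graph in which neighbors are rivals. Then $\alpha\ge d$. Moreover, fix any costs outside these sets. For every truthful mechanism there are edges $u_i\in U_i$ such that the payment is at least $rd/2$ when each $u_i$ costs $1$ and the other edges of $\bigcup_iU_i$ cost $0$.*

*Proof.* The first statement holds because every dependency graph contains the $d$-regular graphs.

For the second, choose the $u_i$ independently and uniformly, and condition on all choices but the $i$-th. For neighbors $u,v\in U_i$, let $p_{uv}$ be the probability that $v$ wins when $u$ and $v$ bid $1$ and the rest of $U_i$ bids $0$. Since $u$ and $v$ are rivals, $p_{uv}+p_{vu}\ge1$.

If $u_i=u$, then $v$ has cost $0$ and can obtain an expected payment of at least $p_{uv}$ by bidding $1$. By truthfulness, he receives at least this much. There are $d|U_i|/2$ pairs of neighbors, so the expected payment to $U_i$ is at least $d/2$. Summing over $i$ completes the proof. ∎

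**Lemma 5.2.** *Suppose that a flow $F$ is partitioned into sets $B_1,B_2,\dots$ and $\Lambda$, where edges in different sets $B_i$ are never adjacent. Then the largest eigenvalue of $\mathcal H(F)$ is at most $\max_i|B_i|+2\sqrt{|\Lambda||F|}$.*

*Proof.* For a non-negative unit vector $x$, the quadratic form of the adjacency matrix is at most $\sum_ix(B_i)^2+2x(\Lambda)x(F)$. Now apply the Cauchy–Schwarz inequality. ∎

Both constructions below place $r$ blocks in series, and Lemma 5.1 forces a payment of order $\alpha$ in each block. The costly edge of each block can be diverted towards $t$, so that in the benchmark the $r$ costs appear in parallel. Only a small part of each block can be diverted at once, which keeps $\alpha$ independent of $r$.

### 5.1 The Benchmark $\nu$

**Theorem 5.3.** *For all $\tau\ge k\ge16$, there is an acyclic network with $\alpha=\Theta(\tau)$ on which every truthful mechanism has frugality ratio $\Omega(\min\{k^{1/3},\alpha^{1/4}\})\cdot\alpha/k$.*

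*Proof.* Set
$$r=\big\lfloor\min\{(k/2)^{1/3},\tau^{1/4}\}\big\rfloor,\qquad \ell=r^2,\qquad M=\lceil\tau/\ell\rceil,\qquad p=q-(r+1)\ell.$$
Then $r\ge2$, $M\ge\ell$, $\ell M\le2\tau$ and $0\le p\le\tau$.

*The network.* Take vertices $s=x_0,x_1,\dots,x_r$ and $t$. For $i=1,\dots,r$, block $i$ has $p$ parallel edges $x_{i-1}\to x_i$, a vertex $h_i$, and an edge $h_i\to x_i$. For each $j=1,\dots,\ell$, it also has:

- a *rail*, which is a path of $M$ edges from $x_{i-1}$ to a new vertex $z_{ij}$;
- a *lane* $s\to g_{ij}\to g'_{ij}\to t$;
- the edges $z_{ij}\to x_i$, $\ z_{ij}\to g'_{ij}$ and $g_{ij}\to h_i$.

Finally, add $\ell+p$ parallel edges $x_r\to t$, and call one of them $e^*$.

Exactly $q$ edges leave $s$, and exactly $q$ enter $t$. The *default flow* consists of all rails, all edges $z_{ij}\to x_i$, all lanes, and all parallel edges.

Choose one edge on each rail of block $i$. Consider the cut consisting of $x_0,\dots,x_{i-1}$, all vertices of earlier blocks other than $t$, and the rails of block $i$ up to the tails of the chosen edges. It is left by the $\ell$ chosen edges, by $p$ parallel edges, and by one edge of every lane, for a total of $q$. Hence edges on different rails of the same block are rivals. Lemma 5.1 therefore applies with $U_i$ the set of rail edges of block $i$ and $d=(\ell-1)M=\Theta(\tau)$.

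*The eigenvalue.* Let $F$ be any flow. It contains all rails. Call rail $j$ of block $i$ *diverted* if $F$ uses $z_{ij}\to g'_{ij}$. In that case $F$ omits $g_{ij}\to g'_{ij}$, because only one edge leaves $g'_{ij}$. Since $F$ uses every edge leaving $s$, it must then use $g_{ij}\to h_i$. Only one edge leaves $h_i$, so at most one rail per block is diverted.

Let $B_i$ consist of the undiverted rails of block $i$, their edges to $x_i$, and the $p$ parallel edges of the block. Let $B_{r+1}$ consist of the edges $x_r\to t$, and let $\Lambda$ be the rest of $F$. For $i\le r$, the set $B_i$ is a nonempty union of $x_{i-1}$-$x_i$ paths, so edges in different sets $B_i$ are not adjacent. Furthermore,
$$|B_i|=O(\tau),\qquad |\Lambda|\le r(M+3\ell+3)=O(rM),\qquad |F|=O(r\tau).$$
As $r^2M\le2\tau$, Lemma 5.2 gives $\alpha=O(\tau)$. Together with $\alpha\ge d$, this shows that $\alpha=\Theta(\tau)$.

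*The payment and the benchmark.* Let $e^*$ cost $1$, and let all other edges outside the rails cost $0$. Lemma 5.1 supplies one edge $u_i$ of cost $1$ in each block, say on rail $j_i$, for which the mechanism pays $\Omega(r\tau)$. It remains to show that $\nu\le k$, for which we use Lemma 2.4.

One path of the default flow contains all of $u_1,\dots,u_r,e^*$. Deleting it leaves a feasible set of cost $0$.

Let the complement of $Z$ consist of $t$, the vertices $g'_{ij_i}$, and the part of each rail $j_i$ from $u_i^+$ to $z_{ij_i}$. The edges of cost $1$ all leave $Z$. The free edges leaving $Z$ are the $r$ edges $g_{ij_i}\to g'_{ij_i}$ and $k-r$ edges into $t$.

Obtain $F^*$ from the default flow by replacing, for each $i$, the edges $z_{ij_i}\to x_i$ and $g_{ij_i}\to g'_{ij_i}$ with $z_{ij_i}\to g'_{ij_i}$ and $g_{ij_i}\to h_i\to x_i$. The only edges of $G$ entering $Z$ are the edges $z_{ij_i}\to x_i$, so $F^*$ respects $Z$. Lemma 2.4 gives $\nu\le k$, and the frugality ratio is $\Omega(r)\cdot\alpha/k$. ∎

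### 5.2 The Benchmark $k\delta$

As noted in [2], pruning to a flow that attains $\delta$ would give a payment of at most $\alpha\delta$ under truthful bidding, but that rule does not yield a truthful mechanism. The next theorem shows that no other mechanism achieves a comparable guarantee.

**Theorem 5.4.** *For all $\tau\ge k\ge16$, there is an acyclic network with $\alpha=\Theta(\tau)$ on which every truthful mechanism pays $\Omega(\min\{k,(k\alpha)^{1/4}\})\cdot\alpha$ on some cost vector with $\delta(\mathbf c)\le1$. In particular, for $\tau\ge k^3$ the payment bound $(k+1)\alpha\delta$ is optimal up to a constant factor.*

*Proof.* Set
$$r=\big\lfloor\min\{k/4,(k\tau)^{1/4}\}\big\rfloor,\qquad \ell=\lfloor q/2\rfloor-r,\qquad M=\big\lceil\sqrt{\tau/\ell}\,\big\rceil.$$
Then $\ell\ge k/4$, $\ell M^2=\Theta(\tau)$ and $r^2M=O(\tau)$.

*The network.* Take vertices $s=x_0,x_1,\dots,x_r=t$. Block $i$ consists of two *sides*. Each side has vertices $y_0=x_{i-1},y_1,\dots,y_M=x_i$ and a single lane
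$$s\to g_1\to g_1'\to g_2\to\dots\to g_M\to g'_M\to t.$$
For $j=1,\dots,M$, the $j$-th *cell* of the side has an edge $g_j\to y_j$ and $\ell$ rails of $M$ edges that start at $y_{j-1}$. The end of each of these rails has one edge to $y_j$ and one edge to $g'_j$. Different sides share no vertices other than the $x_i$. If $q$ is odd, add an edge $s\to t$. The default flow uses this edge and all lanes, and continues every rail of cell $j$ to $y_j$.

Choose one cell on each side of block $i$, and one edge on each rail of these two cells. Form a cut from $s$, the earlier blocks (without $t$), the earlier cells of the two sides with their lane vertices, and the chosen rails up to the tails of the chosen edges. This cut is left by the $2\ell$ chosen edges, by one edge of each of the $2r$ lanes, and by $s\to t$ if it is present. The total is $q$. Hence rail edges on opposite sides of a block are rivals, and Lemma 5.1 applies with $d=\ell M^2$.

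*The eigenvalue.* Every flow $F$ contains all rails. At most one rail of cell $j$ continues to $g'_j$, so $F$ has a path from $y_{j-1}$ to $y_j$. A rail that continues to $g_j'$ still reaches $x_i$, unless its path follows the lane all the way to $t$. This happens to at most one rail per side.

Let $\Lambda$ consist of these exceptional rails, the edges of $F$ incident to internal lane vertices, and the edge $s\to t$. Then $|\Lambda|=O(rM)$. The remaining edges of $F$ in block $i$ number $O(\tau)$, and they lie on $x_{i-1}$-$x_i$ paths of $F$. Lemma 5.2 gives $\alpha=O(\tau+\sqrt{r^2M\tau})=O(\tau)$, and so $\alpha=\Theta(\tau)$.

*The payment and the benchmark.* Give cost $0$ to all edges outside the rails. Lemma 5.1 supplies edges $u_1,\dots,u_r$ of cost $1$ for which the payment is $\Omega(r\tau)$.

Modify the default flow in the cell $j$ containing each $u_i$: continue the rail of $u_i$ to $g'_j$, and send the lane from $g_j$ to $y_j$. In the new flow, the only way from $u_i$ to $t$ is along its rail and then along the lane. Thus no path contains two costly edges, and $\delta\le1$. ∎

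## 6 Conclusions and Open Problems

For the buyer-optimal benchmark, the optimal frugality ratio of a $k$-path system can exceed $\alpha/k$ by a polynomial factor. On the other hand, when $\alpha$ is small, a convex pruning rule improves on the cheapest-flow rule by a polynomial factor.

The main remaining question is the exact worst-case factor as a function of $k$ alone. It is $\Theta(k)$ for the benchmark $k\delta$, while for $\nu$ we know only that it lies between $\Omega(k^{1/3})$ and $k+1$. By Theorem 5.4, an $o(k)$ bound for all networks must use more about equilibria than the inequality $\nu\ge k\delta$. It would also be interesting to find the right exponent when $\alpha=\Theta(k)$, and to remove the dependence on $n$ from Theorem 4.1.

## References

[1] A. Archer and É. Tardos. Frugal path mechanisms. *SODA*, 2002.

[2] N. Chen, E. Elkind, N. Gravin and F. Petrov. Frugal mechanism design via spectral techniques. *FOCS*, 2010. arXiv:0912.3403.

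[3] N. Chen and A. Karlin. Cheap labor can be expensive. *SODA*, 2007.

[4] E. Elkind, L. A. Goldberg and P. W. Goldberg. Frugality ratios and improved truthful mechanisms for vertex cover. *EC*, 2007.

[5] E. Elkind, A. Sahai and K. Steiglitz. Frugality in path auctions. *SODA*, 2004.

[6] M. Hajiaghayi, M. R. Khani and S. Seddighin. Frugal auction design for set systems: vertex cover and knapsack. *EC*, 2018.

[7] A. Karlin, D. Kempe and T. Tamir. Beyond VCG: frugality of truthful mechanisms. *FOCS*, 2005.

[8] D. Kempe, M. Salek and C. Moore. Frugal and truthful auctions for vertex covers, flows, and cuts. *FOCS*, 2010. arXiv:0912.3310.

[9] N. Nisan and A. Ronen. Algorithmic mechanism design. *STOC*, 1999.

[10] Q. Yan. On the price of truthfulness in path auctions. *WINE*, 2007.

## Appendix A: Proof of Lemma 4.3

We keep the notation of Section 4. Put $\kappa=2+4\ln\alpha$, and note that $\kappa\le\min\{2\alpha^2,3L\}$.

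Let $Q$ be a subpath of $P$ with first edge $u_1$ and last edge $u_2$. Call a winner $v$ *inner* for $Q$ if $u(v)\in Q$ and $v$ is adjacent to neither $u_1$ nor $u_2$. Since such a $v$ is adjacent to $u(v)$, it must follow $u_1$ and precede $u_2$ in $F$.

**Claim A.1.** $\displaystyle\sum_{u\in Q}a(u)\le\alpha\kappa+\sum_{v\text{ inner}}\frac{w(v)}{w(u(v))}.$

*Proof.* List the winners that are adjacent to $u_1$ and have $u(v)\in Q$ as $v_1,\dots,v_p$, so that $u(v_i)$ moves backwards along $P$. Put $S_i=w(v_1)+\dots+w(v_i)$.

The edges of $P$ adjacent to a given edge form a subpath. Hence $v_1,\dots,v_i$ are all adjacent to $u(v_i)$, and (2) gives $S_i\le\alpha w(u(v_i))$. It also gives $S_p\le\alpha w(u_1)\le\alpha^2S_1$. Therefore
$$\sum_i\frac{w(v_i)}{w(u(v_i))}\le\alpha\sum_i\frac{w(v_i)}{S_i}\le\alpha\Big(1+\ln\frac{S_p}{S_1}\Big)\le\frac{\alpha\kappa}2 .$$
The winners adjacent to $u_2$ are handled symmetrically. ∎

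*Proof of Lemma 4.3.* If $f\in F$, then $m(I_f)\le1$. So assume that $f\notin F$ and $I_f\ne\emptyset$. As $F^*$ is acyclic, the beginning of one ear through $f$ can be joined to the end of another. Hence there is a single ear $R$ through $f$, from $z$ to $z'$, with $I_f\subseteq(y(z),y(z'))$.

Fix an edge of $F$ leaving $z$ and an edge of $F$ entering $z'$. Consider any $u\in P$ for which $J_u$ meets $(y(z),y(z'))$. Then $y(u^+)>y(z)$ and $y(u^-)<y(z')$. If $F$ has no path from $z$ to $u^-$, then $u$ is adjacent to the first fixed edge. If $F$ has no path from $u^+$ to $z'$, then $u$ is adjacent to the second. By (1), at most $2\alpha^2$ edges $u$ are of these two kinds, and each carries mass at most $1$.

All other such $u$ belong to the subpath $Q$ formed by the edges of $P$ that lie on $z$-$z'$ paths of $F$. If $Q$ is empty, we are done. Otherwise, take a $z$-$z'$ path $T$ of $F$ containing $Q$, and replace it by $R$. The result is acyclic, since $F$ has no path from $z'$ to $z$. So it is a flow.

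Let $v$ be inner for $Q$. It is adjacent to an edge of $T$, so it is not on $T$ and belongs to the new flow. In $F$ it lies after $z$ and before $z'$, so in the new flow it neither precedes nor follows $f$. By (1), there are at most $\alpha^2$ inner winners. Each satisfies $w(v)/w(u(v))\le\alpha$, so by Claim A.1 the edges of $Q$ carry mass at most $\kappa+\alpha^2$. Altogether, $m(I_f)\le3\alpha^2+\kappa\le5\alpha^2$. ∎

## Appendix B: Proof of Lemma 4.4

We need two preparatory results. The first says that few edges of $F$ can span an interval of large mass.

**Claim B.1.** *If a nonempty set $T$ of edges of $F$ crosses both of the levels $\lambda<\lambda'$, then $m((\lambda,\lambda'))\le\kappa+\alpha/|T|$.*

*Proof.* Let $Q$ be the subpath of $P$ from the edge crossing $\lambda$ to the edge crossing $\lambda'$. Then $m((\lambda,\lambda'))\le\sum_{u\in Q}a(u)/\alpha$. If $Q$ has no inner winner, Claim A.1 finishes the proof.

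Otherwise $Q$ has at least two edges, so $T\cap P=\emptyset$. No inner winner crosses $\lambda$, so none belongs to $T$. Every edge $e$ that is inner or lies on $Q$ satisfies $y(e^+)>\lambda$ and $y(e^-)<\lambda'$. It is therefore adjacent to every edge of $T$.

Let $X$ be the total weight of the inner winners. By (2), each edge of $T$ has weight at least $X/\alpha$. By (2) again, each edge of $Q$ has weight at least $|T|X/\alpha^2$. The last sum in Claim A.1 is thus at most $\alpha^2/|T|$. ∎

The second result says that a flow in $\Gamma$ cannot reverse the order of two large sets of edges of $F$.

**Lemma B.2.** *Let $A,B\subseteq F$ be disjoint, and suppose that no edge of $B$ precedes an edge of $A$ in $F$. Suppose also that every flow in $\Gamma$ omits at most $\eta$ edges of $A\cup B$. For a cut $Z$, put*
$$A(Z)=\{e\in A:e^-\notin Z\},\qquad B(Z)=\{e\in B:e^+\in Z\},\qquad \Phi(Z)=\min\{|A(Z)|,|B(Z)|\}.$$
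*If some flow in $\Gamma$ respects $Z$, then $\Phi(Z)\le L(\eta+\alpha)$.*

*Proof.* Let $\operatorname{in}(Z)$ be the number of edges of $F$ entering $Z$. We show by induction on $i$ that $\Phi(Z)\le(i+1)(\eta+\alpha)$ whenever some flow in $\Gamma$ respects $Z$ and $\operatorname{in}(Z)<2^i$. This suffices because $\operatorname{in}(Z)\le n$. Observe that, in a flow respecting $Z$, no edge of $A(Z)$ precedes an edge of $B(Z)$.

If $i=0$, then $F$ itself respects $Z$. Every edge of $A(Z)$ is then adjacent in $F$ to every edge of $B(Z)$, and (1) gives $\Phi(Z)\le\alpha$.

Let $i\ge1$. We may assume that $\Phi(Z)>\eta+\alpha$. Among the flows in $\Gamma$ that respect $Z$, choose $F'$ with $F'\setminus F$ minimal under inclusion. The sets $A'=A(Z)\cap F'$ and $B'=B(Z)\cap F'$ each have more than $\alpha$ elements.

Let $\Gamma'$ consist of $F'$ and the edges of $F$ that do not enter $Z$. The residual graph of $F'$ in $\Gamma'$ has the edges of $\Gamma'\setminus F'$ and the reverses of the edges of $F'$. The two ends of an edge $e\in F'\setminus F$ lie in different strong components of this graph. Indeed, otherwise we could augment along a residual cycle through the reverse of $e$ and then delete any cycles. This would give a flow in $\Gamma'$ without $e$, contradicting minimality.

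Order the strong components so that residual arcs between different components go from later to earlier ones. A *prefix* is a union of initial components in this order. No edge of $F'$ enters a prefix, and every edge of $\Gamma'$ that leaves a prefix belongs to $F'$.

Let $Y$ be the longest prefix containing the tails of at most $\alpha$ edges of $A'$, and let $Y^+$ be the next prefix. Take $e\in B'$ with $e^+\notin Y$ and $f\in A'$ with $f^-\in Y^+$. A path of $F'$ from $e^+$ to $f^-$ would stay within the component $Y^+\setminus Y$. It would then use only edges of $F$, contrary to the hypothesis. Hence $e$ and $f$ are adjacent in $F'$.

There are more than $\alpha$ such edges $f$, so by (1) fewer than $\alpha$ edges of $B'$ have their heads outside $Y$. In particular, $Y$ contains some vertex of $F'$ and omits another. Thus $Y$ is a cut respected by $F'$, and so are $Z\cap Y$ and $Z\cup Y$. Moreover,
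$$\Phi(Z\cap Y),\ \Phi(Z\cup Y)\ \ge\ \Phi(Z)-\eta-\alpha.\tag{4}$$

Let $d$ be the number of edges of $F$ from $Y\setminus Z$ to $Z\setminus Y$. An edge of $F$ that leaves $Y$ is either one of the $q$ edges of $F'$ leaving $Y$, or enters $Z$. So at most $q+d$ edges of $F$ leave $Y$, and flow conservation gives $\operatorname{in}(Y)\le d$. Counting edges, we obtain
$$\operatorname{in}(Z\cap Y)+\operatorname{in}(Z\cup Y)\le\operatorname{in}(Z)+\operatorname{in}(Y)-d\le\operatorname{in}(Z)<2^i.$$
The induction hypothesis therefore applies to $Z\cap Y$ or to $Z\cup Y$, and (4) completes the proof. ∎

*Proof of Lemma 4.4.* We first find a range of levels with many of the $K$ edges on each side. For each of the $K$ edges, choose $I'_f\subseteq I_f\cap\Omega_h$ with $m(I'_f)=\xi$. Let $\sigma$ be the sum of the restrictions of $m$ to these sets. It is supported on $\Omega_h$, has total mass $K\xi$, and satisfies $\sigma\le2hm$.

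Choose $\lambda^-<\lambda^+$ that divide $\sigma$ into three equal parts, and put $W=(\lambda^-,\lambda^+)\cap\Omega_h$. Then
$$m(W)\ge\frac{K\xi}{6h}.\tag{5}$$
At least $K/3$ of the edges have a point of $I_f$ below $\lambda^-$, and we call these *early*. Likewise, at least $K/3$ have a point of $I_f$ above $\lambda^+$, and we call these *late*.

We claim that every $\lambda\in W$ is crossed by at least $K/4$ edges of $F$ whose tails are outside $Z$. Decompose $F^*$ into $q$ paths. Each leaves $Z$ once, so the early edges lie on different paths.

For an early edge $f$, the part of its path starting with $f$ contains an edge of $F$ crossing $\lambda$ or an edge $f'$ with $\lambda\in I_{f'}$. If $f\in F$, this is Lemma 4.2. If $f\notin F$, let $z$ be the first vertex of $F$ after $f$ on the path. When $y(z)<\lambda$, apply Lemma 4.2 starting from $z$. When $y(z)>\lambda$, some edge between $f^-$ and $z$ crosses $\lambda$. Because $f$ is early, this edge lies on an ear that starts below $\lambda$ and ends at $z$, so it can serve as $f'$.

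At most $2h-1$ of the paths contain such an $f'$. On the others, the edge of $F$ that we found has its tail outside $Z$, unless it is $f$ itself. In that case $f$ is the unique edge of $P$ crossing $\lambda$. We obtain at least $K/3-2h\ge K/4$ edges, as claimed. Symmetrically, following the paths backwards from the late edges shows that $\lambda$ is crossed by at least $K/4$ edges of $F$ whose heads are in $Z$.

Now put
$$j=\kappa+\frac{12\alpha}K,\qquad D=\Big\lfloor \frac{m(W)}{4j}\Big\rfloor.$$
We show that $D\le12L\alpha/K$, and for this we may assume $D\ge1$. Split $W$ into $4D$ consecutive pieces of mass at least $j$, and pick a level in every second piece. This gives levels $\lambda_1<\dots<\lambda_{2D}$ in $W$ with $m((\lambda_i,\lambda_{i+1}))\ge j$. By Claim B.1, at most $K/12$ edges of $F$ cross both $\lambda_i$ and $\lambda_{i+1}$.

Let $A$ consist of the edges of $F$ that cross $\lambda_i$ but not $\lambda_{i+1}$, for some $i\le D$. Let $B$ consist of those that cross $\lambda_i$ but not $\lambda_{i-1}$, for some $i>D$. In each case the edge determines $i$. Both ends of every edge of $A$ lie below $\lambda_{D+1}$, while the head of every edge of $B$ lies above it. Thus $A$ and $B$ are disjoint, and no edge of $B$ precedes an edge of $A$. By the claim above,
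$$|A(Z)|,\ |B(Z)|\ \ge\ D\Big(\frac K4-\frac K{12}\Big)=\frac{DK}6 .$$

By Lemma 4.2, every flow in $\Gamma$ omits at most $4hD$ edges of $A\cup B$. Lemma B.2 and the assumption $K\ge48hL$ now give
$$\frac{DK}6\le L(4hD+\alpha)\le\frac{DK}{12}+L\alpha,$$
so $D\le12L\alpha/K$.

Finally, $K\le q\le2\alpha$ and $\kappa\le3L$, so both $j$ and $D+1$ are $O(L\alpha/K)$. By (5),
$$K\xi\le6h\,m(W)\le24hj(D+1)=O\Big(\frac{hL^2\alpha^2}{K^2}\Big),$$
which proves the lemma. ∎
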